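# Relativistic Kozai–Lidov Dynamics around a Tidally Deformed Black Hole: A Permanent Barrier and the Threshold for Plunge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a stationary quadrupolar tide of strength $\epsilon$ can change the angular momentum of a test body on a wide orbit, of semi-major axis $a$, around a Schwarzschild or Kerr black hole. We obtain three results for the full geodesic equations. First, as $a\to\infty$ with $\epsilon a^{7/2}$ fixed, the motion converges to an explicit symplectic map, which contains both the strong-field tidal resonances and the Kozai–Lidov effect. Second, for an axisymmetric tide with $|\epsilon|a^{7/2}$ below a constant, invariant tori prevent plunge for all time, and we find the sharp asymptotic bound on the closest approach. Finally, for $|\epsilon|a^{7/2}\ge0.6$ there are arbitrarily nearly circular orbits that cross the horizon. The critical tide for plunge is therefore of exact order $a^{-7/2}$, for every subextremal spin.

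## I. Introduction

Extreme mass-ratio binaries are sensitive to their gravitational surroundings. Yang and Casals [1] studied a test body around a Schwarzschild black hole in a static quadrupolar tide. They found a precession of the orbital plane, a shift of the innermost stable circular orbit, and resonances at which the angular momentum $L$ can grow or decay. They interpreted the last effect as a relativistic counterpart of the Kozai–Lidov (KL) mechanism [2] and suggested that a single framework might cover both. Their calculation gives the first-order rate of change of $L$ on one closed orbit. It leaves open how much $L$ can change in the end.

Tidal resonances have since been computed for Kerr orbits [3], and so have the shifts of circular orbits [4]. Finite-time integrations show chaos and plunges as the tide is increased [5,6], and Katagiri and Cardoso [5] gave semi-analytic estimates of the critical amplitudes. Xue [7] applied KAM theory to perturbed black hole geodesics, with parameters held fixed as the perturbation tends to zero. For wide orbits, secular post-Newtonian theory predicts that periastron advance quenches KL cycles [8,9]. However, the averaged invariants can jump at very high eccentricity [10], so this prediction does not settle the long-term fate of an orbit.

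Here we treat that question without truncating the relativistic expansion or replacing the dynamics by its average. We set $G=c=M=1$, label the conserved specific energy by $E^2=1-1/a$, and define

$$\kappa=\frac{15\pi}{2}\,\epsilon\,a^{7/2}.\tag{1}$$

First, we derive the limit of the apocentre-to-apocentre map for any stationary quadrupolar tide (Result 1). Second, for an axisymmetric tide we prove that a permanent barrier exists at small $|\kappa|$ (Result 2), and we locate it (Result 3). Third, we prove that nearly circular orbits can plunge when $|\kappa|\ge14$ (Result 4). The smallest tide $\epsilon_c(a)$ that can make a nearly circular orbit plunge thus satisfies

$$c_0\,a^{-7/2}\le\epsilon_c(a)\le0.6\,a^{-7/2}\qquad(a\ \text{large}),\tag{2}$$

with $c_0>0$ independent of $a$.

The idea of alternating a kick at apocentre with a rotation at pericentre is due to Touma and Tremaine [11], for Newtonian potentials. Magorrian and Tremaine [12] applied it to loss cones and discussed relativistic precession in that setting. The exponent in Eq. (2) can be anticipated from the secular estimates of [8,9]. To our knowledge, the convergence of Kerr geodesics to such a map, the all-time bounds and the proof of Eq. (2) are new.

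### A. An order-of-magnitude analysis

The tidal torque is $\sim\epsilon a^2$ and the period is $\sim a^{3/2}$, so $L$ changes by $\sim\kappa$ per revolution. The apsidal line advances by $\simeq6\pi/L^2$ per revolution. The torque remains coherent over the $L/|\kappa|$ revolutions needed to remove $L$ only if $L\gtrsim1/|\kappa|$.

Eccentricity is therefore excited from $L\sim\sqrt a$ once $|\epsilon|\gtrsim a^{-4}$, whereas a plunge requires $|\kappa|\gtrsim1$. At this second threshold both the kick and the apsidal advance are of order unity in a single revolution. Orbit averaging and the post-Newtonian expansion then fail together.

Section II derives the return map. Section III treats resonances and the barrier, Sec. IV treats the plunge, and Sec. V discusses the scope of the results.

## II. Formalism

We use Boyer–Lindquist coordinates, with spin $0\le\chi<1$, $\Delta=r^2-2r+\chi^2$ and horizon radius $r_+$. Write $\mathbf x=r\mathbf n$, let $\mathbf p$ be the conjugate momentum per unit mass, and put $p_r=\mathbf n\cdot\mathbf p$, $\mathbf L=\mathbf x\times\mathbf p$ and $L=|\mathbf L|$. The pair $X=(\mathbf n,\mathbf L)$ is a point of $T^*S^2$.

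Geodesics of the perturbed metric $\tilde g=g+h$ are generated by

$$H=\tfrac12(\tilde g^{\mu\nu}p_\mu p_\nu+1),\qquad p_t=-E,$$

on the mass shell $H=0$. A geodesic *plunges* if it crosses $r=r_+$.

### A. Parabolic geodesics of the black hole space-time

For $h=0$ and $E=1$, Carter's separation [13] gives $2(r^2+\chi^2\cos^2\theta)H=\Delta p_r^2-\mathcal R/\Delta$, where

$$\mathcal R=2r^3-L^2r^2+2(L^2-2\chi L_z+\chi^2)r-\chi^2(L^2-L_z^2).\tag{3}$$

Let $\mathcal D$ be the open set of $X$ for which the largest root $r_p$ of $\mathcal R$ is simple and exceeds $r_+$. Equation (3) depends on $X$ only through $L$ and $L_z$. A passage from infinity to infinity therefore rotates $X$ about $\mathbf L$ by $2\pi+\Phi$ and about the $z$-axis by $\Psi$, with

$$2\pi+\Phi=2L\int_{r_p}^\infty\frac{dr}{\sqrt{\mathcal R}},\qquad \Psi=2\chi\int_{r_p}^\infty\frac{(2r-\chi L_z)\,dr}{\Delta\sqrt{\mathcal R}}.\tag{4}$$

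We call this map $S$.

With $v=L^2/r$ we have $\mathcal R=r^4L^{-2}v\,q(v)$, where

$$q=2-v+2\alpha v^2-\beta v^3,\qquad \alpha=\frac{L^2-2\chi L_z+\chi^2}{L^4},\qquad \beta=\frac{\chi^2(L^2-L_z^2)}{L^6}.$$

For $L\ge5$ we have $\alpha<1/16$, so $q$ decreases on $[0,4]$ and $q(4)<0$. Hence $X\in\mathcal D$ and $r_p>L^2/4$. Factoring out the root $v_p=L^2/r_p$ and setting $v=v_p\sin^2(\psi/2)$ gives

$$2\pi+\Phi=2\int_0^\pi\frac{d\psi}{\sqrt{1-2\alpha(v+v_p)+\beta(v^2+vv_p+v_p^2)}}.\tag{5}$$

Thus $\Phi$ is analytic in $(1/L,L_z/L)$, and

$$\Phi=\frac{6\pi}{L^2}\left[1+O(1/L)\right].\tag{6}$$

We need two explicit facts about polar orbits, which have $L_z=0$.

For $L\ge12$ we have $\alpha\le1.007/L^2<0.007$, so $q(2.06)<0$ and $v_p<2.06$. Since $\beta v_p<\alpha$, Eq. (5) gives $\Phi>0$. Dropping $\beta$ and using $(1-x)^{-1/2}-1\le x/[2(1-x)]$, we obtain

$$0<\Phi\le\frac{3\pi\alpha v_p}{1-4\alpha v_p}<\frac{21}{L^2}\qquad(L_z=0,\ L\ge12).\tag{7}$$

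For $L=3$ and $r\ge1$,

$$\mathcal R=r(2r^2-9r+18)+\chi^2(2r-9)\ge\tfrac{63}{8}-7>0.\tag{8}$$

This orbit therefore plunges for every spin.

### B. External tidal field

We assume that $h$ is stationary. On compact ranges of $r$, including the horizon, it is smooth in ingoing coordinates and is $O(\epsilon)$ with all derivatives. At large radii, up to $r=3a$, its components in the coordinates $(t,\mathbf x)$ satisfy

$$h_{tt}=-\mathcal E_{ij}x^ix^j+O(\epsilon r),\qquad h_{ti},\,h_{ij}=O(\epsilon r^2).\tag{9}$$

Each spatial derivative gains a factor $1/r$, and $\mathcal E_{ij}$ is $\epsilon$ times a fixed trace-free tensor.

These conditions hold for Poisson's metric [14], used in [1], and for its Kerr counterpart [4]. They also allow nonlinear terms $O(\epsilon^2r^4)$, because $\epsilon a^3\to0$ in our regime.

We call the tide *axisymmetric* if $h$ is invariant under rotations about the $z$-axis, which is the spin axis when $\chi\ne0$. In that case

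$$\mathcal E_{ij}n^in^j=\epsilon(1-3\cos^2\theta).$$

A static body of mass $M_*$ at distance $d$ on the axis has $\epsilon=M_*/d^3$, as in [1]. A ring of the same mass and radius has $\epsilon=-M_*/(2d^3)$. We allow both signs.

From now on $\epsilon a^{7/2}$ is bounded and $a$ is large. Constants may depend on this bound and on $\chi$. Write

$$H=\frac{p^2}{2}-\frac1r+\frac1{2a}+U+W,\qquad U=\frac12\mathcal E_{ij}x^ix^j.\tag{10}$$

Where $p^2\le4/r$, the Kerr part of $W$ is $O(r^{-2})$. The tidal part is $O(\epsilon r^{3/2})$, which is also $O(r^{-2})$ because $r\le3a$. The same count applies to derivatives, so

$$|\partial_{\mathbf x}^j\partial_{\mathbf p}^kW|\le C_{jk}\,r^{-2-j+k/2}\tag{11}$$

for $r$ above a fixed constant. Since $H$ is quadratic in $\mathbf p$, with leading coefficient close to $\tfrac12$, the mass shell lies in this range of momenta and satisfies

$$rp^2=2-\frac ra+O\!\left(\frac1r+\frac1{\sqrt a}\right).\tag{12}$$

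No geodesic can cross $r=3a$. Nor can one cross $r=L^2/4$ while $L\ge5$. For bounded $L$ this follows from $q(4)<0$, and for large $L$ it follows from Eq. (12).

We call $L^2/4<r<3a$ the *outer zone*. A geodesic is *$e_0$-circular* if $L^2>(1-e_0^2)a$ at some point of that zone.

### C. Changes over one revolution

For bounded $L$, define the apocentre section by $H=0$, $p_r=0$ and $r>a$. On it $r\simeq2a$ and $\dot p_r<0$, and $X$ serves as a coordinate. Let $P_a$ be the return map to this section.

On a radial Kepler orbit, $r=a(1-\cos s)$ and $d\tau=\sqrt a\,r\,ds$, so $\oint r^2d\tau=5\pi a^{7/2}$. The integrated tidal potential is therefore

$$V(\mathbf n)=\frac{5\pi}{2}a^{7/2}\mathcal E_{ij}n^in^j.\tag{13}$$

Let $K^{1/2}$ be the time-one flow of $V/2$. It fixes $\mathbf n$ and sends $\mathbf L$ to $\mathbf L-\tfrac12\mathbf n\times\nabla V$.

**Result 1.** *On every compact set where $K^{1/2}X\in\mathcal D$, the map $P_a$ is defined for large $a$. Its difference from*

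$$T=K^{1/2}\circ S\circ K^{1/2}\tag{14}$$

*tends to zero with all derivatives as $a\to\infty$, uniformly for bounded $\epsilon a^{7/2}$. The same holds for the inverse maps. If instead $\mathcal R>0$ on $r\ge r_+$ at $K^{1/2}X$, the geodesic plunges for large $a$.*

*Proof.* Fix a large radius $R$ and split the revolution into three parts. Every error bound below includes any fixed number of derivatives with respect to $X$.

*Near apocentre, $r\ge a$.* Use the variables $\rho=r/a$, $\sqrt a\,p_r$ and $\hat\tau=\tau/a^{3/2}$. By Eqs. (10) and (11), the radial variables obey the radial Kepler equations up to $O(a^{-1/2})$, and

$$\frac{dX}{d\hat\tau}=\left\{X,\tfrac12\rho^2a^{7/2}\mathcal E_{ij}n^in^j\right\}+O(a^{-1/2}).$$

This is a regular perturbation over a bounded time. The surfaces $r=a$ and $p_r=0$ are crossed transversally.

*On the legs, $R\le r\le a$.* Solving $H=0$ for $p_r$ gives

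$$\dot r=\pm\left(\frac2r-\frac1a\right)^{1/2}\left[1+O\!\left(\frac1r+\frac1{\sqrt a}\right)\right].$$

Also $\dot X=\{X,U\}+O(r^{-2})$. Using $r$ as the independent variable,

$$\frac{dX}{dr}=\pm\frac{\{X,U\}}{(2/r-1/a)^{1/2}}+O(r^{-3/2}).\tag{15}$$

The first term is $O(\epsilon r^{5/2})$, so its integral is bounded. The remainder integrates to $O(R^{-1/2})$. Gronwall's inequality, applied to Eq. (15) and its variational equations, shows that dropping the remainder changes the evolution by $O(R^{-1/2})$.

The remaining tidal flows are generated by multiples of one function of $\mathbf n$, so they commute and add. The motion between apocentre and $r=R$ is thus $K^{1/2}$, up to $O(R^{-1/2})+o(1)$.

*Near pericentre, $r\le R$.* At fixed $R$, the Hamiltonian converges smoothly to that of Sec. II A. The map from incoming to outgoing data at $r=R$ converges to the rotation (4), with both integrals cut off at $R$. That rotation differs from $S$ by $O(R^{-1/2})$.

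Composing the three parts gives $\limsup_{a\to\infty}\|P_a-T\|_{C^k}\le C_kR^{-1/2}$ for every large $R$. This proves convergence, and the argument also runs backwards in time.

If $\mathcal R$ has no root, the limiting inner geodesic crosses the horizon transversally in finite proper time. Continuous dependence in ingoing coordinates gives the last assertion. ∎

## III. Long-term effects

In the rest of the paper the tide is axisymmetric, so $L_z$ is conserved. For $L>|L_z|$, let $\cos i=L_z/L$ and let $\omega$ be the angle from the ascending node to $\mathbf n$. Then $(\omega,L)$ are canonical coordinates on the reduced section. Up to a constant,

$$V=-\kappa\cos^2\theta=-\kappa\left(1-\frac{L_z^2}{L^2}\right)\sin^2\omega,\qquad S:(\omega,L)\mapsto(\omega+\Phi,L).\tag{16}$$

Being a Hamiltonian return map, $P_a$ changes $L\,d\omega$ by an exact form. It therefore has the intersection property: every closed curve encircling the cylinder meets its image.

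### A. Resonance

Take $\chi=0$. Successive kicks add coherently when $\Phi=k\pi$, that is, when the radial and angular frequencies have the ratio $2:(k+2)$. Every $k\ge1$ occurs, because $\Phi$ diverges as $L\to4$ and vanishes as $L\to\infty$.

To first order in $\kappa$, Eq. (14) gives the change per radial period at resonance:

$$\Delta L=\kappa\sin^2i\,\sin2\omega.\tag{17}$$

For $k=2$, this is the high-eccentricity counterpart of the sinusoid found numerically in [1]. The case $k=0$, approached at large $L$, is the KL effect. The two phenomena are thus resonances of one map, with the same amplitude.

### B. The relativistic barrier

We use Moser's small twist theorem [15] in the following form. Let $A(I)$ be smooth on a closed interval, with $A'\ne0$. Consider maps of the annulus

$$\varphi\mapsto\varphi+\gamma\,[A(I)+f_1],\qquad I\mapsto I+\gamma f_2,\qquad0<\gamma\le1,\tag{18}$$

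that have the intersection property. There are an integer $k$ and a positive number, both independent of $\gamma$, such that the map has an invariant closed curve encircling the annulus whenever $\|f_1\|_{C^k}+\|f_2\|_{C^k}$ is below that number.

Such a curve confines geodesics. Fix a band $L_1\le L\le L_2$ with $L_1\ge5$ and $L_1>|L_z|$. The estimates of Sec. II C apply from any starting point of the mass shell that lies in the band and in the outer zone. They show that the geodesic reaches the section in both time directions, while $L$ changes by at most $|\kappa|+o(1)$.

Suppose that $P_a$ has an invariant curve $\Gamma$ encircling the band, at a distance greater than this from both edges. The part of the band above $\Gamma$ is connected. Its image misses $\Gamma$ and contains points above $\Gamma$, so the whole image lies above $\Gamma$. The same holds below.

A geodesic traversing the band would have consecutive apocentres on opposite sides of $\Gamma$, which is impossible. Hence no geodesic in the outer zone traverses the band, in either direction.

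**Result 2.** *For any $5\le L_1<L_2$ there are $\kappa_0>0$ and $a_0$ with the following property. If $|\kappa|\le\kappa_0$ and $a\ge a_0$, every geodesic with $L\ge L_2$ at some point of the outer zone has $L\ge L_1$ and $r>L_1^2/4$ at all times. In particular, it never plunges.*

*Proof.* If $|L_z|\ge L_1$, the claim follows from $L\ge|L_z|$.

Otherwise, $\Phi$ is analytic in $L$ and is nonconstant by Eq. (6). There is thus a closed interval in the middle third of $[L_1,L_2]$ on which $\partial_L\Phi\ne0$. On it, Result 1 gives $P_a=S+O(\kappa)+o(1)$ in $C^k$. Moser's theorem with $\gamma=1$ supplies the confining curve.

The same interval works for nearby $L_z$. Compactness of $[-L_1,L_1]$ then makes $\kappa_0$ and $a_0$ uniform. ∎

### C. Closest approach

For weak tides the barrier extends much further out.

**Result 3.** *For each $\delta\in(0,1)$ there are positive $\Lambda$, $c_\delta$ and $\kappa_1$ such that the following hold when $0<|\kappa|\le\kappa_1$ and $a$ is large enough, depending on $\kappa$ and $\delta$.*

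*(a) Every geodesic with $L\ge\Lambda/|\kappa|$ at some point of the outer zone has $L\ge(1-\delta)\,6\pi/|\kappa|$ at all times.*

*(b) Some polar geodesic has $L\ge c_\delta\sqrt a$ in the outer zone, and later passes a pericentre with $L\le(1+\delta)\,6\pi/|\kappa|$.*

Since $r_p\simeq L^2/2$ at large $L$, the smallest radius that the geodesics in (a) ever reach is

$$r_{\min}=\frac{18\pi^2}{\kappa^2}[1+o(1)]=\frac{8}{25\,\epsilon^2a^7}[1+o(1)].\tag{19}$$

Here $a\to\infty$ is taken first, then $\kappa\to0$, and then $\delta\to0$. We prove (a) now and (b) in Sec. IV C.

*Proof of (a).* Put

$$\lambda=\frac{|\kappa|L}{6\pi},\qquad m=\frac{|\kappa|L_z}{6\pi},\qquad\gamma=\frac{\kappa^2}{6\pi},\qquad\sigma=\operatorname{sgn}\kappa.$$

The case $|m|\ge1-\delta$ is immediate, so assume $|m|<1-\delta$. By Eqs. (6) and (16), $T$ is the time-$\gamma$ flow of

$$\mathcal H=-\frac1\lambda-\sigma\left(1-\frac{m^2}{\lambda^2}\right)\sin^2\omega,\tag{20}$$

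up to $O(\gamma|\kappa|)$ in $C^k$ on compact subsets of $\lambda>|m|$. By Result 1, the same is true of $P_a$ for large $a$.

Write $y=1/\lambda$ and $Y=\sin^2\omega$. The level $\mathcal H=-b$ contains the curve

$$y=\frac{2(b-\sigma Y)}{1+\sqrt D},\qquad D=1-4\sigma m^2Y(b-\sigma Y),\tag{21}$$

on which $\partial_\lambda\mathcal H=y^2\sqrt D$. Choose $1<y_0<(1-\delta/2)^{-1}$, so that $|m|y_0<1$.

- For $\sigma=1$, take $b=y_0$. Then $D\ge1-m^2y_0^2>0$, and $y$ is largest at $Y=0$.
- For $\sigma=-1$, take $b=y_0-1+m^2y_0^2$. Then $D\ge1$, and $y$ is largest at $Y=1$.

In both cases $0<y\le y_0$. The curve is therefore a periodic orbit of $\mathcal H$ that encircles the cylinder and lies in $\lambda>1-\delta/2$.

Its period is $\int_0^{2\pi}d\omega/(y^2\sqrt D)$. This is analytic in $b$. It diverges as $b$ decreases to $1$ for $\sigma=1$, or to $0$ for $\sigma=-1$. It is thus nonconstant, and we may choose $y_0$ so that its derivative is nonzero.

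In action-angle variables near that curve, $P_a$ has the form (18), with $A'\neq0$ and $f_{1,2}=O(\kappa)$. Moser's theorem gives an invariant curve for small $|\kappa|$.

Finitely many such choices cover $|m|\le1-\delta$. All the resulting curves lie in a fixed compact range of $\lambda$ above $1-3\delta/4$, and one revolution changes $\lambda$ by only $O(\gamma)$. The confinement argument of Sec. III B completes the proof. ∎

## IV. Plunge threshold

We now take $L_z=0$. The reduced motion lies in a meridian plane. There $\theta$ is an angle modulo $2\pi$, and $\ell=p_\theta$ is the signed angular momentum.

### A. The Kozai–Lidov leg

Result 1 covers bounded $L$. The next statement connects that region to $L\sim\sqrt a$, a journey of order $\sqrt a$ revolutions.

**Lemma.** *Fix $\kappa\ne0$, an angle $\theta_\infty$ with $\kappa\sin2\theta_\infty>0$, and $e_0\in(0,1)$ such that*

$$-2e_0^2<5\cos^2\theta_\infty-2<3e_0^2.\tag{22}$$

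*There are $L_0$ and $\delta_0>0$ with the following property. For $\ell$ in any bounded subset of $[L_0,\infty)$ and for large $a$, a polar geodesic passing an apocentre with $p_\theta=\ell$ and $|\theta-\theta_\infty|<\delta_0$ was $e_0$-circular at an earlier time.*

*Proof.* Introduce Levi-Civita variables [16] in the meridian plane:

$$x_z+ix_\perp=aw^2,\qquad\sqrt a\,(p_z+ip_\perp)=\frac{\varpi}{2\bar w},\qquad d\tau=\sqrt a\,r\,ds.$$

The motion in $s$ is generated, on its zero level, by

$$rH=N-1+\eta f(w)+rW,\qquad N=\frac{|\varpi|^2}{8}+\frac{|w|^2}{2},\tag{23}$$

where $\eta=\epsilon a^3=O(a^{-1/2})$ and $f=\tfrac12|w|^2\left[|w|^4-3(\operatorname{Re}w^2)^2\right]$.

The oscillator $N$ traces a Kepler ellipse in $w^2$, with period $2\pi$ in $s$. Let $e$ be its eccentricity and $\theta_A$ its apocentre direction. Then $L^2=aN^2(1-e^2)$.

The Kepler time averages of the squared coordinates along and across the apsidal line are $(1+4e^2)/2$ and $(1-e^2)/2$, in units of the squared semi-major axis. They give the oscillator average of $f$:

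$$\bar f=-\tfrac14N^3(1+3\mathcal C),\qquad\mathcal C=e^2(5\cos^2\theta_A-2).\tag{24}$$

This average is a polynomial in $(w,\varpi)$.

*Relativistic errors.* On the mass shell, $w$, $\varpi$ and $dw/ds$ are bounded. By Eq. (11), the gradient of $rW$ in $(w,\varpi)$ is $O(\sqrt a\,r^{-3/2})$, and the torque due to $W$ is $O(r^{-2})$. We claim that, over an $s$-interval of length $2\pi$ that starts at large $L$,

$$\int r^{-5/2}d\tau=O(L^{-2}),\qquad\int r^{-2}d\tau=O(L^{-1}).\tag{25}$$

First let $L$ denote the minimum over the interval, and put $Z=\mathbf x\cdot\mathbf p$. Equations (10)–(12) give

$$Z^2+L^2\le3r,\qquad r\dot Z=1-\frac ra+O\!\left(\frac1r+\frac1{\sqrt a}\right).$$

On any passage through $r\le a/2$ we have $d\tau\le3r\,dZ$. The two integrals are then bounded by constant multiples of

$$\int(Z^2+L^2)^{-3/2}dZ=\frac{2}{L^2}\qquad\text{and}\qquad\int(Z^2+L^2)^{-1}dZ=\frac\pi L.$$

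Only boundedly many passages reach $r\le a/4$, because $dw/ds$ is bounded. The region $r\ge a/4$ contributes $O(1/a)$ and $O(a^{-1/2})$, respectively, and $L^2=O(a)$.

These bounds and the tidal torque change $L$ by only $O(1)$. A continuity argument therefore lets us replace the minimum of $L$ by its initial value, which proves Eq. (25).

*One revolution.* By variation of constants and Eq. (25), the trajectory stays within $O(|\eta|+L^{-2})$ of the oscillator orbit. The first-order tidal change of $\bar f$ is $2\pi\eta\{\bar f,\bar f\}=0$. Integrating the tidal torque $-3\epsilon x_zx_\perp$ along the ellipse gives the change of $\ell$. Since $\eta=O(1/L)$, one revolution *backwards* in time gives

$$\Delta\bar f=O(L^{-2}),\qquad\Delta\ell=\kappa e^2\sin2\theta_A+O(L^{-1}).\tag{26}$$

*Iteration.* Choose $e_1<e_0$ that still satisfies Eq. (22). While $e\ge e_1$ and $\mathcal C$ stays close to $5\cos^2\theta_\infty-2$, the quantity

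$$\cos^2\theta_A=\frac{2+\mathcal C/e^2}{5}$$

stays in a compact subset of $(0,1)$. The direction $\theta_A$ changes little at each step, so $\kappa\sin2\theta_A$ remains positive and bounded away from zero.

For large $L_0$, Eq. (26) then gives $L_j\ge L_0+c_1j$ after $j$ steps, with $c_1>0$ independent of $L_0$ and $a$. Hence $\sum_jL_j^{-2}=O(1/L_0)$.

The mass shell gives $N=1+O(|\eta|+L^{-2})$ at every step. By Eqs. (24) and (26), the total change in $\mathcal C$ is therefore $O(1/L_0)$. Initially $e\to1$ and $\theta_A\to\theta$ as $a\to\infty$. The assumption on $\mathcal C$ thus propagates if $L_0$ is large and $\delta_0$ is small.

Because $L^2=O(a)$, the growth of $L_j$ must stop. This can happen only by reaching $e<e_1$. At that point $L^2>(1-e_0^2)a$ for large $a$. ∎

### B. From a circular orbit to the horizon

Put $\vartheta=\theta$ for $\kappa>0$ and $\vartheta=\theta-\pi/2$ for $\kappa<0$. Then $V=|\kappa|\sin^2\vartheta$ up to a constant.

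Number the apocentres backwards in time. Let $\vartheta_j$ be the direction of the $j$th apocentre, and let $\ell_j$ be the angular momentum on the inward leg that follows it. For positive $\ell_{j+1}$, the map $T^{-1}$ reads

$$\ell_{j+1}=\ell_j+|\kappa|\sin2\vartheta_j,\qquad\vartheta_{j+1}=\vartheta_j-\Phi(\ell_{j+1}).\tag{27}$$

**Result 4.** *Fix $|\kappa|\ge14$ and $e_0\in(0,1)$. For every sufficiently large $a$, there is a polar geodesic that is $e_0$-circular and later plunges.*

*Proof.* Take $\ell_0=3$, which leads to a plunge by Eq. (8), and take

$$\vartheta_0\in[\pi/4-0.11,\ \pi/4+0.4].$$

As long as $|\vartheta_j-\pi/4|\le0.4$, we have $\sin2\vartheta_j\ge\cos0.8>0.69$. Hence $\ell_j\ge3+9.66j$, which exceeds $12$ for $j\ge1$. By Eq. (7) and convexity, the total deflection is less than

$$21\int_{1/2}^\infty\frac{dj}{(3+9.66j)^2}=\frac{21}{9.66\times7.83}<0.28.\tag{28}$$

The deflections are positive, so $\pi/4-0.39<\vartheta_j\le\pi/4+0.4$. This closes the induction.

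It follows that $\ell_j\to\infty$ and that $\vartheta_j$ converges uniformly to a continuous function $\vartheta_\infty(\vartheta_0)$. This function is below $\pi/4-0.11$ at the left endpoint and above $\pi/4+0.12$ at the right endpoint.

The direction $\cos^2\theta=2/5$ corresponds to

$$\vartheta_*=\frac\pi4+\frac\sigma2\arcsin\frac15,\qquad\tfrac12\arcsin\tfrac15<0.101.$$

By the intermediate value theorem, some $\vartheta_0$ has $\vartheta_\infty=\vartheta_*$. For this direction, Eq. (22) holds for every $e_0$.

Choose a fixed $j$ so large that $\ell_j>L_0$ and $|\vartheta_j-\vartheta_*|<\delta_0$. For large $a$, Result 1 gives a true geodesic that follows these finitely many steps arbitrarily closely and then plunges. By the Lemma, it was $e_0$-circular earlier. ∎

Both properties persist under small changes of the initial data, so such orbits fill an open set in phase space.

For fixed $e_0$ and either sign of $\epsilon$, define $\epsilon_c(a)$ as the infimum of the values of $|\epsilon|$ for which an $e_0$-circular geodesic plunges. Result 2 gives the lower bound in Eq. (2), with $c_0=2\kappa_0/(15\pi)$. Result 4 gives the upper bound, since $28/(15\pi)<0.6$.

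### C. Sharpness of the closest-approach bound

*Proof of Result 3(b).* For polar orbits, Eq. (20) becomes $\mathcal H=-1/\lambda+\sin^2\vartheta$, up to a constant. Start at $\vartheta=\pi/2$ and $\lambda_0=1+\delta/2$. Backwards in time, the flow has $\lambda\to\infty$ and $\vartheta\to\vartheta_\infty\in(0,\pi/2)$, where $\sin^2\vartheta_\infty=1-1/\lambda_0$.

Fix a large value $\lambda_1$. The map $T$ follows this flow up to $\lambda=\lambda_1$ with error $O(\kappa)$, because this takes $O(1/\gamma)$ steps, each with error $O(\gamma|\kappa|)$.

Beyond that point, $\ell$ increases by at least $c_2|\kappa|$ per step while $\vartheta$ stays near $\vartheta_\infty$, where $c_2>0$ depends only on $\delta$. By Eq. (7), the remaining deflection is $O(1/(c_2\lambda_1))$. For large $\lambda_1$ and small $|\kappa|$, the map orbit therefore has $\ell_j\to\infty$, with limiting direction close to $\vartheta_\infty$.

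Equation (22) then holds for some $e_0<1$ depending only on $\delta$. Result 1 and the Lemma, applied as in Sec. IV B, give the required geodesic, with $c_\delta=(1-e_0^2)^{1/2}$. ∎

## V. Discussion and Conclusion

We have replaced the first-order resonant rate of [1] by a description of the long-term motion of wide orbits. A single map contains the strong-field resonances and the KL effect. For a weak axisymmetric tide, invariant tori separate all these resonances from the plunge permanently, and Eq. (19) gives the closest possible approach. Once $|\epsilon|a^{7/2}$ reaches $0.6$, nearly circular orbits can fall into the hole. Restoring the black hole mass, with $\epsilon=M^2M_*/d^3$, the critical semi-major axis scales as

$$a_c\asymp M\left(\frac{d^3}{M^2M_*}\right)^{2/7}.$$

Secular theory provides a check. The polar level of $\mathcal H$ with limiting direction $\vartheta_*$ turns at $L=15\pi/|\kappa|$ for $\epsilon>0$ and at $L=10\pi/|\kappa|$ for $\epsilon<0$. The second value reproduces the limiting eccentricity of an initially circular orbit found in [9]. Our all-time bound $6\pi/|\kappa|$ is sharp over the larger class of orbits in Result 3. We have not determined whether initially circular orbits eventually approach it.

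The constant $c_0$ comes from Moser's theorem and is not explicit, nor is the required size of $a$. We have also not shown that $\epsilon_ca^{7/2}$ has a limit.

Result 1 holds for any stationary quadrupolar tide. Results 2–4 require axisymmetry, which holds for the static tide of [1] and for a ring. A triaxial tide, a misaligned spin or the motion of the companion adds degrees of freedom, and invariant tori then no longer separate phase space. Extending the barrier to those cases, and including radiation reaction, are the natural next steps.

## References

[1] H. Yang and M. Casals, Phys. Rev. D **96**, 083015 (2017), arXiv:1704.02022.

[2] Y. Kozai, Astron. J. **67**, 591 (1962); M. L. Lidov, Planet. Space Sci. **9**, 719 (1962).

[3] B. Bonga, H. Yang and S. A. Hughes, Phys. Rev. Lett. **123**, 101103 (2019); P. Gupta, B. Bonga, A. J. K. Chua and T. Tanaka, Phys. Rev. D **104**, 044056 (2021); B. Bonga, P. Bourg, B. ten Brink and H. A. Peters, arXiv:2609.03732.

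[4] M. Cocco, G. Grignani, T. Harmark, M. Orselli, D. Pereñiguez and M. van de Meent, arXiv:2601.00954.

[5] T. Katagiri and V. Cardoso, arXiv:2601.14979.

[6] K. Destounis, T. Katagiri, S. Mukherjee and K. D. Kokkotas, arXiv:2609.03007.

[7] J. Xue, arXiv:2012.03046.

[8] X. Chen, A. Sesana, P. Madau and F. K. Liu, Astrophys. J. **729**, 13 (2011).

[9] B. Liu, D. J. Muñoz and D. Lai, Mon. Not. R. Astron. Soc. **447**, 747 (2015).

[10] C. Hamilton and R. R. Rafikov, arXiv:2306.03703; Y. Y. Klein and C. Hamilton, arXiv:2606.19456.

[11] J. Touma and S. Tremaine, Mon. Not. R. Astron. Soc. **292**, 905 (1997).

[12] J. Magorrian and S. Tremaine, Mon. Not. R. Astron. Soc. **309**, 447 (1999).

[13] B. Carter, Phys. Rev. **174**, 1559 (1968).

[14] E. Poisson, Phys. Rev. Lett. **94**, 161103 (2005).

[15] J. Moser, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II, 1 (1962).

[16] T. Levi-Civita, Acta Math. **42**, 99 (1920).
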